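\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On the maximal displacement of subcritical branching random walks\\ beyond the $L\log L$ and finite drift conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the all-time maximum of a branching random walk with offspring law $\{p_k\}$ of mean $m<1$ and step size $X$, where $m\E[e^{\gamma X}]=1$. Hou and Zhang proved that $\P(M>x)\sim\kappa e^{-\gamma x}$ when $\sum k(\log k)p_k$ and $\E[Xe^{\gamma X}]$ are finite. We determine the tail when these conditions fail. For an arbitrary offspring law we construct an explicit profile $\phi$ and prove that $\P(M>x)\sim C\phi(x)$ if and only if
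\[
\E\Big[\int_0^{X_+}\frac{\phi(z)}{\phi(z+X)}\,\dd z\Big]<\infty .
\]
For an arbitrary step size we compare $M$ with the maximum of one killed random walk. It follows that the two conditions of Hou and Zhang are necessary for every pair of laws. For regularly varying laws we find a transition to a regime governed by one big jump. The sufficiency of the integral test extends to general reproduction point processes.
\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

We use the model of \cite{HZ,NZ}. One particle starts at the origin. Each particle makes a step with the law of $X$ and is then replaced, at its new position, by $N$ children, where $\P(N=k)=p_k$. All steps and offspring numbers are independent, and $m:=\E[N]\in(0,1)$. Let $M\ge0$ be the largest position at which a particle is born, and put $u(x):=\P(M>x)$. Define
\[
g(s):=1-\sum_{k\ge0}p_k(1-s)^k\quad(0\le s\le1),\qquad g(s):=g(1)\quad(s>1).
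\]
Conditioning on the first generation gives
\begin{equation}\label{eq:u}
u(x)=\E[g(u(x-X))]\quad(x\ge0),\qquad u(x)=1\quad(x<0).
\end{equation}
Let $\G$ be the closed subgroup of $\R$ generated by the support of the step, so that $\G=\R$ or $\G=d\mathbb Z$. Unless we say otherwise, limits as $x\to\infty$ are taken along $\G$. The letters $c,C$ denote positive finite constants that may change from line to line.

The Cram\'er condition is
\begin{equation}\label{C}\tag{C}
m\E[e^{\gamma X}]=1\quad\text{for some }\gamma>0 .
\end{equation}
Under \eqref{C} we write $\hat\nu(\dd y):=me^{\gamma y}\P(X\in\dd y)$ for the tilted step law and $\mu:=m\E[Xe^{\gamma X}]$ for its mean. Jensen's inequality gives $e^{-\gamma\mu}\le m$, so $\mu\in(0,\infty]$. Improving on Neuman and Zheng \cite{NZ}, Hou and Zhang \cite[Theorem 1.1]{HZ} showed that $e^{\gamma x}u(x)$ has a positive limit, for which they gave a formula, provided that
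\begin{equation}\label{HZcond}
\sum_{k\ge1}k(\log k)p_k<\infty\qquad\text{and}\qquad \mu<\infty .
\end{equation}
We call the first of these the $L\log L$ condition. Their theorem does not give the order of $u$ when \eqref{HZcond} fails, and that order is the subject of this paper. Our contributions are as follows.
\begin{itemize}
\item[(i)] We remove the $L\log L$ condition. The exponential is replaced by an explicit profile, and we find exactly the step sizes for which this profile gives the tail (Theorem \ref{thm:main}).
\item[(ii)] We remove the condition $\mu<\infty$, and even \eqref{C}, by a comparison with a killed random walk (Theorem \ref{thm:rw}). This also shows that \eqref{HZcond} is necessary (Corollary \ref{cor:iff}).
\item[(iii)] We treat regularly varying laws for which both conditions may fail (Theorem \ref{thm:rv}), and general reproduction laws (Theorem \ref{thm:gen}).
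\end{itemize}

\subsection{Main results}

The offspring law enters through the function
\begin{equation}\label{eq:H}
H(s):=1-\frac{g(s)}{ms}=\frac1m\sum_{k\ge1}p_k\sum_{l=0}^{k-1}\big(1-(1-s)^l\big)\asymp\sum_{k\ge2}kp_k\min\{1,ks\},\qquad 0<s\le1 .
\end{equation}
It is non-decreasing, with $H(0+)=0$ and $1-H(1)=(1-p_0)/m>0$. The $L\log L$ condition is equivalent to $\int_0^1H(s)\,\dd s/s<\infty$. Under \eqref{C} we put $h(x):=H(e^{-\gamma x})$. For example, if $\sum_{k>n}kp_k\sim B(\log n)^{-\beta}$ with $\beta>0$, then $h(x)\sim(B/m)(\gamma x)^{-\beta}$.

Assume \eqref{C}. For small $s>0$, let $\lambda(s)$ be the positive root $\lambda$ of
\begin{equation}\label{eq:lambda}
g\Big(s\,\E\big[e^{\lambda X};\,X\le\ell(s)\big]\Big)=s,\qquad\text{where }\ \ell(s):=\frac{\log(1/s)}{2\gamma}.
\end{equation}
The root is unique because the expectation is convex in $\lambda$, is at most $1$ at $\lambda=0$, and has to equal $g^{-1}(s)/s>1$. Lemma \ref{lem:root} shows that $\lambda(s)$ exists and decreases to $\gamma$ as $s\downarrow0$. Fix a small $s_0$, and define the \emph{profile} $\phi$ and the function $\Lambda$ by
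\begin{equation}\label{eq:phi}
\int_{\phi(x)}^{s_0}\frac{\dd s}{s\lambda(s)}=x\quad(x\ge0),\qquad\qquad
\Lambda(y):=\int_0^y\frac{\phi(z)}{\phi(z+y)}\,\dd z\quad(y\ge0).
\end{equation}
Another choice of $s_0$ translates $\phi$ and does not affect the statements below.

\begin{theorem}\label{thm:main}
Assume \eqref{C}, and let the offspring law be arbitrary.
\begin{itemize}
\item[(i)] We have $\liminf_{x\to\infty}\P(M>x)/\phi(x)>0$.
\item[(ii)] The ratio $\P(M>x)/\phi(x)$ has a finite limit if and only if
\begin{equation}\label{test}
\E[\Lambda(X);\,X>0]<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
We have $ye^{\gamma y}\le\Lambda(y)\le ys_0/\phi(y)$. So \eqref{test} implies $\mu<\infty$, and it follows from $\E[X/\phi(X);X>0]<\infty$. Under \eqref{HZcond}, inequality \eqref{eq:eta} below gives $\phi(x)\sim ce^{-\gamma x}$ and $\Lambda(y)\asymp ye^{\gamma y}$. Hence, for $L\log L$ offspring laws, \eqref{test} is exactly the condition $\mu<\infty$, and we recover the positive limit of \cite{HZ}. The necessity in (ii) refers to the profile defined by \eqref{eq:lambda}. Theorem \ref{thm:rv} exhibits different asymptotics beyond \eqref{test}.
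\end{remark}

The theorem takes a simpler form in the following two situations.

\begin{corollary}\label{cor:explicit}
Assume \eqref{C}.
\begin{itemize}
\item[(i)] Suppose that $\E[e^{(\gamma+\delta)X}]<\infty$ for some $\delta>0$. For small $s$ let $\lambda^\circ(s)$ be the positive root of $\frac{g(s)}{s}\E[e^{\lambda X}]=1$. Then, for every offspring law,
\[
\int_{\P(M>x)}^{s_0}\frac{\dd s}{s\lambda^\circ(s)}-x\quad\text{has a finite limit as }x\to\infty .
\]
\item[(ii)] Suppose that $b:=\limsup xh(x)<\infty$ and that $\E[X_+^pe^{\gamma X}]<\infty$ for some $p>\max\{1,b/\mu\}$. Then
\begin{equation}\label{eq:explicit}
\P(M>x)\sim C\exp\Big\{-\gamma x-\frac1\mu\int_0^xh(t)\,\dd t\Big\}.
\end{equation}
\end{itemize}
\end{corollary}

We turn to arbitrary step sizes. Let $\{S_n\}$ be the random walk with step $X$ and $S_0=0$, and put
\[
\tau_x:=\inf\{n\ge0:S_n>x\},\qquad w(x):=\E[m^{\tau_x}],
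\]
with $m^\infty=0$. Thus $w$ is the tail of the maximum of the walk killed at rate $1-m$ per step.

\begin{theorem}\label{thm:rw}
Let $X$ be any random variable with $\P(X>0)>0$.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $\{p_k\}$, such that for all $x\ge0$,
\[
w(x)\exp\Big\{-C-C\int_{w(x)}^1H(s)\frac{\dd s}{s}\Big\}\le\P(M>x)\le w(x).
\]
In particular $\log u\sim\log w$ always. Under the $L\log L$ condition, $u\asymp w$ uniformly in the law of $X$.
\item[(ii)] Suppose that the $L\log L$ condition holds and that, for some $\theta\ge0$,
\begin{equation}\label{eq:ratio}
w(x+t)/w(x)\to e^{-\theta t}\quad\text{for all }t\in\G .
\end{equation}
Then $\P(M>x)/w(x)$ has a positive limit.
\item[(iii)] Suppose that \eqref{C} holds and that $\hat w(x):=e^{\gamma x}w(x)$ is asymptotically equivalent to a regularly varying function of index greater than $-1$. Then $\P(M>x)/w(x)$ has a limit, which is positive if and only if
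\begin{equation}\label{eq:AI}
\sum_{k\ge2}kp_k\int_0^{\log k}\hat w(x)\,\dd x<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:iff}
Under \eqref{C} alone, $\lim_{x\to\infty}e^{\gamma x}\P(M>x)$ exists. It is positive if and only if both conditions in \eqref{HZcond} hold.
\end{corollary}

The next result shows how the two heavy tails compete.

\begin{theorem}\label{thm:rv}
Assume \eqref{C} and $\P(X>x)=e^{-\gamma x}x^{-1-\alpha}L(x)$ for $x>0$, where $\alpha>0$ and $L$ is slowly varying.
\begin{itemize}
\item[(i)] If $\alpha<1$, then $\P(M>x)\sim Ce^{-\gamma x}x^{\alpha-1}/L(x)$ for some $C\in(0,\infty)$ if and only if $\sum_{k\ge2} kp_k(\log k)^\alpha/L(\log k)<\infty$.
\item[(ii)] If $h$ is regularly varying of index $-\beta$ with $0\le\beta<\min\{1,\alpha\}$, then
\[
\P(M>x)\sim c_*\frac{\P(X>x)}{h(x)},\qquad\text{where }\ c_*:=\gamma\int_\R e^{\gamma z}g(u(z))\,\dd z<\infty .
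\]
\item[(iii)] Let $\alpha>1$ and $xh(x)\to b<\infty$. If $b<\alpha\mu$, then \eqref{eq:explicit} holds. If $b>\alpha\mu$, then $c_*<\infty$ and
\[
\P(M>x)\sim\frac{c_*}{b-\alpha\mu}\,x\,\P(X>x).
\]
\end{itemize}
\end{theorem}

Finally, consider a general branching random walk. The displacements $\{X_i\}$ of the children of a particle now form an arbitrary point process with intensity $\nu$, and the process may be supercritical. We let $\G$ be generated by the support of $\nu$, and we assume that for some $\gamma>0$,
\begin{equation}\label{G}\tag{G}
\hat\nu(\dd y):=e^{\gamma y}\nu(\dd y)\text{ is a probability measure with a mean }\mu\in(0,\infty].
\end{equation}
Let $\lambda(s)$ be the smallest root in $[\gamma,2\gamma]$ of
\begin{equation}\label{eq:lambdagen}
1-\E\Big[\prod_{i:\,X_i\le\ell(s)}\big(1-se^{\lambda X_i}\big)\Big]=s .
\end{equation}
Define $\phi$ and $\Lambda$ by \eqref{eq:phi}, and put $W:=\sum_ie^{\gamma X_i}$.

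\begin{theorem}\label{thm:gen}
Assume \eqref{G}, and let $M$ be the supremum of the positions of all particles.
\begin{itemize}
\item[(i)] We have $\liminf_{x\to\infty}\P(M>x)/\phi(x)>0$.
\item[(ii)] The ratio $\P(M>x)/\phi(x)$ has a finite limit whenever
\begin{equation}\label{testgen}
\int_{(0,\infty)}\Lambda(y)\,\nu(\dd y)<\infty .
\end{equation}
\item[(iii)] The function $e^{\gamma x}\P(M>x)$ has a positive limit if and only if $\E[W\log_+W]<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:limits}
We do not obtain an asymptotic equivalent for every pair of laws satisfying \eqref{C}. When \eqref{test} fails, our exact results need some regularity, and Theorem \ref{thm:rv} leaves out boundary cases such as $b=\alpha\mu$. Some restriction on $X$ is unavoidable for a formula like that of Theorem \ref{thm:main}. Indeed, Section \ref{sec:example} gives an example with $\E[X^2e^{\gamma X}]<\infty$ in which $u(x+1)/u(x)$ does not tend to $e^{-\gamma}$.
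\end{remark}

\subsection{Discussion on the literature}

Exponential decay of the tail goes back to Sawyer and Fleischman \cite{SF} for subcritical branching Brownian motion, and to \cite{NZ} for branching random walks. Both papers assume a third moment for $N$. An intermediate result of Fu and Hong, under a second moment, is described in \cite[Section 1.1]{Hou}.

The closest earlier work is \cite{HZ}. It discusses optimality by checking the necessity of $L\log L$ for $X\equiv1$, and by noting that its formula for the limit vanishes when $\mu=\infty$. Corollary \ref{cor:iff} proves necessity for all laws. Hou \cite{Hou} later studied regularly varying and stretched exponential tails, possibly with an exponential factor, for which \eqref{C} has no solution. For $L\log L$ offspring laws, Theorem \ref{thm:rw}(ii) reduces results of this type to statements about $w$.

For general point processes, purely exponential tails were obtained by Jelenkovi\'c and Olvera-Cravioto \cite{JO} and by Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP}. Both allow an additional perturbation at each node, which we do not consider. The second paper assumes $\E[W\log_+W]<\infty$, and both use stronger moment conditions to show that the constant is positive.

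Several ideas have precedents elsewhere. A correction in the absence of $L\log L$ is the analogue of the Seneta--Heyde norming of Biggins and Kyprianou \cite{BK}. Denisov, Korshunov and Wachtel \cite{DKW} integrate a local Cram\'er root in the linear problem of stationary tails of asymptotically homogeneous Markov chains. For a single random walk with $\mu=\infty$, see Korshunov \cite{Kor} and Kevei \cite{Kev}. Condition \eqref{eq:AI} resembles the criterion of Alsmeyer and Iksanov \cite{AI} for the additive martingale. The product formula \eqref{eq:FK} is the discrete Feynman--Kac formula of Lalley and Shao \cite{LS}, as used in \cite{NZ,HZ}.

\subsection{Proof strategies of the main results}

Without \eqref{HZcond}, the renewal representation of \cite{HZ} only leads to the limit $0$, so we use a comparison argument for Theorems \ref{thm:main} and \ref{thm:gen}. The profile is log-convex. It therefore lies above its exponential tangents, and this makes it a subsolution. Its defect is bounded by a telescoping sum whose value is essentially $\Lambda$. A Lyapunov function converts a summable defect into a supersolution. The Choquet--Deny theorem shows that $u/\phi$ is almost constant on long windows, and a second supersolution carries this to infinity. Integrating the equation gives the necessity of \eqref{test}.

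Theorem \ref{thm:rw} rests on an occupation bound for the level sets of $w$ that holds for every step law. Theorem \ref{thm:rv} combines it with another comparison argument.

\section{Properties for the profile}

In this section we work under \eqref{G}. For measurable $f\ge0$ put
\[
\T f(x):=1-\E\Big[\prod_i\big(1-\min\{1,f(x-X_i)\}\big)\Big].
\]
This operator is monotone, and
\begin{equation}\label{eq:Lip}
\T f_1(x)-\T f_2(x)\le\int(f_1-f_2)_+(x-y)\,\nu(\dd y).
\end{equation}
If $0\le f\le1$, a telescoping of the product gives
\begin{equation}\label{eq:nuf}
\T f(x)=\int f(x-y)\,\nu_f(x,\dd y),\qquad
\nu_f(x,B):=\E\Big[\sum_i\ind_B(X_i)\prod_{j<i}\big(1-f(x-X_j)\big)\Big].
\end{equation}
The kernel $\nu_f$ decreases when $f$ increases. If $f$ is non-increasing and tends to $0$, then $\nu_f(x,\cdot)\uparrow\nu$ as $x\to\infty$.

\begin{lemma}\label{lem:root}
For small $s$ the root $\lambda(s)$ of \eqref{eq:lambdagen} exists, is non-decreasing in $s$, and tends to $\gamma$ as $s\downarrow0$.
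\end{lemma}

\begin{proof}
Let $R(s,\lambda)$ be the left side of \eqref{eq:lambdagen} divided by $s$, for $\lambda\in[\gamma,2\gamma]$. Every factor of the product lies in $[0,1]$. The function $R$ is continuous in $\lambda$, and $R(s,\gamma)\le1$.

Freeze the cutoff at a value $\ell$ and let $s\downarrow0$. Telescoping as in \eqref{eq:nuf} shows that $R$ increases to $\int_{y\le\ell}e^{\lambda y}\nu(\dd y)$. Raising the cutoff also increases $R$. Hence $R(s,\lambda)\uparrow\int e^{\lambda y}\nu(\dd y)$ as $s\downarrow0$. For $\lambda>\gamma$ this limit exceeds $1$, by Jensen's inequality. All three claims follow.
\end{proof}

Extend $\phi$ by $\phi:=s_0$ on $(-\infty,0)$. For $x\ge0$ write $\lambda_x:=\lambda(\phi(x))$ and $\ell_x:=\ell(\phi(x))$. Then
\[
\phi(x)=s_0\exp\Big\{-\int_0^x\lambda_t\,\dd t\Big\},\qquad 2\gamma\ge\lambda_x\downarrow\gamma,\qquad\ell_x\sim x/2 .
\]
Fix $x_0\ge3$ such that $x/3\le\ell_x\le2x/3$ for $x\ge x_0$. For $x\ge0$ put
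\[
Q(x,y):=\frac{\phi(x-y)}{\phi(x)},\qquad\text{so that}\qquad\Lambda(y)=\int_y^{2y}Q(x,y)\,\dd x .
\]
For $f\ge0$ we write $\|f\|_a:=\sum_{k\ge0}\sup_{[a+k,a+k+1)}f$.

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[(i)] If $y\le x$, then $Q(x,y)\ge e^{\lambda_xy}$. If $y>0$, then $Q(x+y,y)\le e^{\lambda_xy}$. If $y<0$, then $Q(x,y)\le e^{\lambda_{x-y}y}\le e^{\gamma y}$.
\item[(ii)] For $y>0$, the function $Q(\cdot,y)$ is non-decreasing on $[0,y]$ and non-increasing on $[y,\infty)$. In particular $Q(x,y)\le2\Lambda(y)/y$ for $x\ge3y/2$, and $\int_y^{3y/2}Q(x,y)\,\dd x\ge\Lambda(y)/2$.
\item[(iii)] For $y\ge1$ and any family of at most $4y$ consecutive unit intervals $I_k\subset[0,\infty)$, we have $\sum_k\sup_{I_k}Q(\cdot,y)\le C\Lambda(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Q(x,y)=\exp\int_{x-y}^x\lambda_t\,\dd t$ for $y\le x$, and $Q(x,y)=s_0/\phi(x)$ for $y\ge x$. Parts (i) and (ii) follow because $\lambda_t$ is non-increasing.

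Since $|\partial_x\log Q|\le2\gamma$, the supremum of $Q(\cdot,y)$ over a unit interval is at most $e^{2\gamma}$ times its integral there. Moreover $\int_0^yQ(x,y)\,\dd x\le Q(y,y)/\gamma\le e^{2\gamma}\Lambda(y)/\gamma$. By (ii), an interval of length $4y$ in $[y,\infty)$ contributes at most $4\Lambda(y)$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:max}
\begin{itemize}
\item[(i)] Let $f\ge0$ be bounded and vanish on $(-\infty,a)$. If $f(x)\le\int f(x-y)\,\hat\nu(\dd y)$ for $x\ge a$, then $f=0$.
\item[(ii)] Let $f_1,f_2\ge0$, with $e^{\gamma x}f_1(x)$ bounded. If $f_1\le f_2$ on $(-\infty,a)$, and if $f_1\le\T f_1$ and $\T f_2\le f_2$ on $[a,\infty)$, then $f_1\le f_2$.
\end{itemize}
Both statements also hold for functions on a coset of $\G$.
\end{lemma}

\begin{proof}
A random walk $\hat S_n$ with step law $\hat\nu$ tends to $+\infty$. Until $x-\hat S_n$ enters $(-\infty,a)$, the process $f(x-\hat S_n)$ is a bounded submartingale, and at that time it vanishes. This proves (i). For (ii), apply (i) to $e^{\gamma x}(f_1-f_2)_+(x)$, using \eqref{eq:Lip}.
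\end{proof}

The next lemma explains the role of $\Lambda$. Define the defect $\varepsilon(x):=\T\phi(x)/\phi(x)-1$.

\begin{lemma}\label{lem:defect}
We have $\varepsilon\ge0$ on $[x_0,\infty)$. Under \eqref{testgen}, $\|\varepsilon\|_a\to0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Fix $x\ge x_0$ and define $f$ by $f(x-y)=\phi(x)e^{\lambda_xy}\ind_{\{y\le\ell_x\}}$. Then $\T f(x)=\phi(x)$ by \eqref{eq:lambdagen}, and $f\le\phi$ by Lemma \ref{lem:Q}(i). Monotonicity and \eqref{eq:Lip} give
\[
0\le\varepsilon(x)\le\int Q(x,y)\ind_{\{y>\ell_x\}}\,\nu(\dd y)+\int\big(Q(x,y)-e^{\lambda_xy}\big)\ind_{\{y\le\ell_x\}}\,\nu(\dd y).
\]
It suffices to show that $\|\varepsilon\|_{x_0}<\infty$. We bound the norm of each integrand, viewed as a function of $x$.

The first integrand vanishes unless $x<3y$, which forces $y>1$. Its norm is at most $C\Lambda(y)$ by Lemma \ref{lem:Q}(iii).

For the second we use the following fact. If $F$ is monotone on a half-line, with values in $[0,B]$, and $t>0$, then the suprema of $|F(x)-F(x+t)|$ over consecutive unit intervals add up to at most $(t+2)B$. Indeed, each supremum is at most the variation of $F$ over an interval of length $t+1$, and each point lies in at most $t+2$ of these intervals.

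If $y>0$, the second integrand vanishes unless $x\ge3y/2$, and there it is at most $Q(x,y)-Q(x+y,y)$. By Lemma \ref{lem:Q}(ii) its norm is at most $2(y+2)\Lambda(y)/y$. If $y<0$, it is at most $F(x+|y|)-F(x)$ with $F(x)=e^{\lambda_xy}$, so its norm is at most $(|y|+2)e^{\gamma y}$.

These bounds are $\nu$-integrable by \eqref{G}, \eqref{testgen} and the inequality $\Lambda(y)\le ye^{2\gamma y}$.
\end{proof}

Put $K(x,\dd y):=Q(x,y)\nu_\phi(x,\dd y)$ and $Kr(x):=\int r(x-y)K(x,\dd y)$. The total mass of $K(x,\cdot)$ is $1+\varepsilon(x)$. Since $\nu_f$ is decreasing in $f$, \eqref{eq:nuf} gives
\begin{equation}\label{eq:concave}
\T(r\phi)\le\phi\,Kr\ \text{ for functions }r\ge1,\qquad\quad\T(c\phi)\ge c\,\T\phi\ \text{ for constants }c\in(0,1].
\end{equation}

\begin{lemma}\label{lem:barrier}
There are constants $a_0\ge x_0$ and $C_0$ with the following property. For every $a\ge a_0$ and every $q\ge0$ with $\|q\|_a<\infty$, there is a non-decreasing function $\rho$ on $\R$ such that
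\[
0\le\rho\le C_0\|q\|_a\qquad\text{and}\qquad K\rho\le(1+\varepsilon)\rho-q\quad\text{on }[a,\infty).
\]
\end{lemma}

\begin{proof}
Let $\nu_*$ be the probability measure that equals $\hat\nu$ on $(-\infty,0)$, equals $e^{\gamma y}\nu_\phi(a_0,\dd y)$ on $(0,D]$, and has its remaining mass at $0$. Choose first $D$ and then $a_0\ge\max\{D,x_0\}$ so large that $\nu_*$ has positive mean. For $x\ge a_0$, Lemma \ref{lem:Q}(i) gives $K(x,\cdot)\ge\nu_*$ on $(0,\infty)$ and $K(x,\cdot)\le\nu_*$ on $(-\infty,0)$. Thus, for bounded non-decreasing $\rho$,
\begin{equation}\label{eq:drift}
(1+\varepsilon(x))\rho(x)-K\rho(x)\ge\int\big(\rho(x)-\rho(x-y)\big)\,\nu_*(\dd y).
\end{equation}
Let $S^*_n$ be the random walk with step law $\nu_*$, and put $\rho_0(x):=\P(\inf_{n\ge0}S^*_n\le x)$. Then
\[
\rho_0(x)-\int\rho_0(x-y)\,\nu_*(\dd y)=\ind_{\{x\ge0\}}\,\P\Big(\inf_{n\ge1}S^*_n>x\Big).
\]
Because the drift is positive, the right side is at least $c_0\ind_{[0,1/n_0]}(x)$ for some $c_0>0$ and some integer $n_0$. With $q_k:=\sup_{[a+k,a+k+1)}q$, the function
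\[
\rho(x):=\frac1{c_0}\sum_{k\ge0}q_k\sum_{i=0}^{n_0-1}\rho_0\Big(x-a-k-\frac i{n_0}\Big)
\]
satisfies the lemma with $C_0=n_0/c_0$, by \eqref{eq:drift}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}: Arbitrary offspring law}

Both theorems rely on the following result.

\begin{proposition}\label{prop}
Assume \eqref{G}. Let $U:\R\to(0,1]$ be non-increasing, with $e^{\gamma x}U(x)$ bounded and $U=\T U$ on some half-line $[x_1,\infty)$. Then $\inf_\R U/\phi>0$. Under \eqref{testgen}, $U/\phi$ has a finite limit along $\G$.
\end{proposition}

\begin{proof}
\textbf{Step 1: two-sided bounds.} Let $a\ge\max\{a_0,x_1\}$ and $c=U(a)$. By Lemma \ref{lem:defect} and \eqref{eq:concave}, $c\phi\le\T(c\phi)$ on $[a,\infty)$. Also $c\phi\le U$ on $(-\infty,a)$. Lemma \ref{lem:max} gives $U\ge c\phi$.

From now on assume \eqref{testgen}. Take $a$ so large that $2C_0\|\varepsilon\|_a\le1$, and let $\rho\le1$ be given by Lemma \ref{lem:barrier} with $q=2\varepsilon$. On $[a,\infty)$,
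\[
K(1+\rho)\le(1+\varepsilon)(1+\rho)-2\varepsilon\le1+\rho .
\]
By \eqref{eq:concave}, the function $f_2:=(1+\rho)\phi/\phi(a)$ satisfies $\T f_2\le f_2$ on $[a,\infty)$. Since $f_2\ge1$ on $(-\infty,a)$, Lemma \ref{lem:max} gives $U\le f_2\le C\phi$.

\textbf{Step 2: the ratio is locally constant.} Let $C_*:=\liminf U/\phi\in(0,\infty)$, and choose $x_n\to\infty$ in $\G$ along which this value is attained. By Helly's theorem we may assume that $U(x_n+t)/\phi(x_n)\to Y(t)$ for all $t$. Then $Y$ is non-increasing, $Y(0)=C_*$, and $e^{\gamma t}Y(t)$ is bounded.

We pass to the limit in
\[
U(x_n+t)=\int U(x_n+t-y)\,\nu_U(x_n+t,\dd y).
\]
The density of $\nu_U(x,\cdot)$ with respect to $\nu$ increases to $1$. By Step 1 and Lemma \ref{lem:Q}, $U(x-y)/\phi(x)$ is at most $Ce^{\gamma y}$ for $y\le0$, and at most $CQ(y,y)\le C(1+\Lambda(y))$ for $y>0$. Dominated convergence therefore gives $Y(t)=\int Y(t-y)\,\nu(\dd y)$.

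Thus $e^{\gamma t}Y(t)$ is a bounded solution of $f=f*\hat\nu$. The Choquet--Deny theorem \cite{CD} says that such a solution is constant almost everywhere on $\G$. By monotonicity, $Y(t)=C_*e^{-\gamma t}$ for all $t\in\G$, and the convergence is locally uniform on $\G$.

\textbf{Step 3: propagation.} Define $t_*$ by $e^{\gamma t_*}=C_*$ and put $U_*:=U(\cdot+t_*)$. This function also solves the equation on a half-line, and $U_*\le A\phi$ on $\R$ for some $A$. We work on the coset $\G-t_*$.

Fix $\delta\in(0,1)$ and $D\ge1$, and let $a:=x_n-t_*$. By Step 2, $U_*\le(1+\delta)\phi$ on $[a-D,a)$ when $n$ is large. For $x\ge a$ put
\[
q(x):=3\varepsilon(x)+A\,K\big(x,(x-a+D,\infty)\big).
\]
Lemma \ref{lem:Q}(iii) gives
\[
\|q\|_a\le3\|\varepsilon\|_a+CA\int_{(D,\infty)}\Lambda(y)\,\nu(\dd y).
\]
Choosing first $D$ and then $n$ large, we obtain $C_0\|q\|_a\le\delta$. Let $\rho\le\delta$ be given by Lemma \ref{lem:barrier}, and put
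\[
r:=1+\delta+\rho+A\ind_{(-\infty,a-D)} .
\]
On $[a,\infty)$ we have $Kr\le(1+\varepsilon)(1+\delta+\rho)-3\varepsilon\le r$. On $(-\infty,a)$ we have $U_*\le r\phi$. By \eqref{eq:concave} and Lemma \ref{lem:max}, $U_*\le(1+2\delta)\phi$ on $[a,\infty)$. Hence $\limsup U/\phi\le(1+2\delta)C_*$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\{X_i\}$ consist of $N$ independent copies of $X$. Then $\nu=m\P(X\in\cdot)$, condition \eqref{G} holds, and \eqref{eq:lambdagen} becomes \eqref{eq:lambda}. Moreover $\T f(x)=g(\E[f(x-X)])$ for $0\le f\le1$.

Doob's inequality for the additive martingale gives $u(x)\le e^{-\gamma x}$, and $u>0$ because $\P(X>0)>0$. By \eqref{eq:u}, the function $g(u)$ satisfies the hypotheses of Proposition \ref{prop}. Since $g(u)\sim mu$, this proves (i) and the sufficiency of \eqref{test}.

Conversely, suppose that $u/\phi$ has a finite limit. Let $U$ be a translate of $g(u)$ for which $U/\phi<1/2$ on a real half-line, and put $r:=\min\{1,U/\phi\}$. Then $r\ge c_1>0$ on $\R$. There is a bounded $\G$-periodic function $r_\infty$ such that $\bar r:=r-r_\infty\to0$ along the reals. If $\G=\R$, then $r_\infty$ is constant. In the lattice case we use that $u$ is constant between lattice points.

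For large $x$ put
\[
P(x):=\E[e^{\lambda_xX};X\le\ell_x],\qquad
P'(x):=\E[r(x-X)e^{\lambda_xX};X\le\ell_x]+c_1\E[Q(x,X);X>\ell_x].
\]
We have $g(\phi P)=\phi$ by \eqref{eq:lambda}, and $r\phi=U\ge g(\phi P')$ by Lemma \ref{lem:Q}(i). Since $r(x)<1$, this forces $P'<P$. Concavity of $g$ then gives $r\ge P'/P$, that is,
\begin{equation}\label{eq:flux}
c_1\E[Q(x,X);X>\ell_x]\le\E\big[(\bar r(x)-\bar r(x-X))e^{\lambda_xX};X\le\ell_x\big].
\end{equation}

We integrate \eqref{eq:flux} over $x\in[A,B]$, with $A$ large. If $A\le y\le2B/3$, then $[y,3y/2)\subset[A,B]$, and $\ell_x<y$ on this interval. By Lemma \ref{lem:Q}(ii), the left side has integral at least
\[
\tfrac{c_1}{2}\,\E[\Lambda(X);A\le X\le2B/3].
\]

For the right side put $F_y(x):=e^{\lambda_xy}\ind_{\{A\le x\le B,\ y\le\ell_x\}}$ and $\delta_A:=\sup_{[A/3,\infty)}|\bar r|$. The function $F_y$ is supported by an interval on which it is monotone, so its total variation is at most $2\sup F_y$. Both $F_y(x)$ and $F_y(x+y)$ vanish for $x<A/3$. Hence
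\[
\int\big(\bar r(x)-\bar r(x-y)\big)F_y(x)\,\dd x=\int\bar r(x)\big(F_y(x)-F_y(x+y)\big)\,\dd x\le2\delta_A|y|\sup F_y .
\]
By Lemma \ref{lem:Q}, $\sup F_y$ is at most $e^{\gamma y}$ for $y<0$, is at most $2\Lambda(y)/y$ for $y>0$, and is zero for $y>2B/3$. Therefore
\[
\tfrac{c_1}{2}\,\E[\Lambda(X);A\le X\le2B/3]\le\delta_A\big(C+4\E[\Lambda(X);0<X\le2B/3]\big).
\]
Fix $A$ with $\delta_A\le c_1/16$, absorb the range $X\ge A$ into the left side, and let $B\to\infty$. This gives \eqref{test}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Put $\sigma:=g^{-1}(s)\in[s,s/(1-p_0)]$. For every bounded monotone $F$,
\begin{equation}\label{eq:shift}
\int_{0+}|F(\sigma)-F(s)|\,\frac{\dd s}{s}<\infty .
\end{equation}

(i) Condition \eqref{test} holds because $\Lambda(y)\le e^{(\gamma+o(1))y}$. The definitions give
\[
\E[e^{\lambda(s)X};X\le\ell(s)]=\sigma/s=\E[e^{\lambda^\circ(\sigma)X}].
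\]
The truncation changes the left side by $O(s^{c})$. To the right of $\gamma$, the derivative of $\lambda\mapsto\E[e^{\lambda X}]$ is at least $\mu/m$. Hence $\lambda(s)-\lambda^\circ(\sigma)=O(s^{c})$, and \eqref{eq:shift} gives $\int_{0+}|\lambda-\lambda^\circ|\,\dd s/s<\infty$. The claim now follows from $u\sim C\phi$ and \eqref{eq:phi}.

(ii) Write $\eta:=\lambda(s)-\gamma$ and $t:=\log(1/s)$. Equation \eqref{eq:lambda} reads
\begin{equation}\label{eq:tilted}
\int_{y\le\ell(s)}e^{\eta y}\,\hat\nu(\dd y)=\frac1{1-H(\sigma)} .
\end{equation}
Since $e^z\ge1+z$, we have, for any offspring law,
\begin{equation}\label{eq:eta}
\eta\int_{y\le\ell(s)}y\,\hat\nu(\dd y)\le\frac{H(\sigma)}{1-H(\sigma)}+\hat\nu\big((\ell(s),\infty)\big).
\end{equation}
Under the present hypotheses this gives $\eta\le(b\gamma/\mu+o(1))/t$. Hence $\lambda_x-\gamma\le p/(1+x)$ for large $x$, and
\[
\Lambda(y)\le Ce^{\gamma y}\int_0^y\Big(\frac{1+2y}{1+z}\Big)^p\dd z\le C(1+y)^pe^{\gamma y}.
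\]
So \eqref{test} holds.

Let $p':=\min\{p,2\}>1$. Since $\eta\ell(s)$ is bounded, the left side of \eqref{eq:tilted} differs from $1+\eta\mu$ by at most
\[
C\int\min\{|y|/t,\,y^2/t^2\}\,\hat\nu(\dd y)=O(t^{-p'}).
\]
Thus $\gamma/\lambda(s)=1-H(\sigma)/(\gamma\mu)+O(t^{-p'})$. By \eqref{eq:phi} and \eqref{eq:shift},
\[
\log\frac1{\phi(x)}=\gamma x+\frac1{\gamma\mu}\int_{\phi(x)}^1H(s)\frac{\dd s}{s}+\text{const}+o(1).
\]
Replacing the lower limit by $e^{-\gamma x}$ changes the integral by $O(h(x)\log x)=o(1)$. This proves \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Here let $U(x):=\P(M>x)$. Then $U=\T U$ on $[0,\infty)$, and $0<U(x)\le e^{-\gamma x}$ as before. Parts (i) and (ii) follow from Proposition \ref{prop}.

Suppose that $\E[W\log_+W]<\infty$. Then $\mu<\infty$, because $\gamma X_i\le\log W$. Let $R$ be as in Lemma \ref{lem:root}. From $1-\prod(1-z_i)\ge1-e^{-\sum z_i}$ we get
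\[
1-R(s,\gamma)\le\hat\nu\big((\ell(s),\infty)\big)+\E[W\min\{1,sW\}],
\]
which is integrable against $\dd s/s$ near $0$. For $\lambda\in[\gamma,2\gamma]$ and $X_j\le\ell(s)$ we have $se^{\lambda X_j}\le\sqrt s\,e^{\gamma X_j}$. Differentiating the product therefore gives
\[
\partial_\lambda R(s,\lambda)\ge\int_{y<0}y\,\hat\nu(\dd y)+\E\Big[(1-\sqrt sW)_+\sum_{i:\,0<X_i\le\ell(s)}X_ie^{\gamma X_i}\Big].
\]
The right side tends to $\mu>0$ as $s\downarrow0$. Hence $\lambda(s)-\gamma\le C(1-R(s,\gamma))$ for small $s$. It follows that $\phi(x)\sim ce^{-\gamma x}$ and $\Lambda(y)\le Cye^{\gamma y}$, so (ii) applies.

Conversely, suppose that $v(x):=e^{\gamma x}U(x)\ge c$ on $[0,\infty)$. By the many-to-one formula, $v(x)$ is at most the mean of $e^{-\gamma\Theta_x}$, where $\Theta_x$ is the overshoot over $x$ of the walk with step law $\hat\nu$. If $\mu=\infty$, this mean tends to $0$ by the renewal theorem. So $\mu<\infty$. For $x\ge0$,
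\[
\int v(x-y)\,\hat\nu(\dd y)-v(x)\ge e^{\gamma x}\E\Big[\Big(\sum_iU(x-X_i)-1\Big)_+\Big]\ge\E\big[(cW-e^{\gamma x})_+\big]-c\,\hat\nu((x,\infty)).
\]
As $0\le v\le1$, the integral of the left side over any $[0,B]$ is at most $\int|y|\,\hat\nu(\dd y)$. Hence $\int_0^\infty\E[(cW-e^{\gamma x})_+]\,\dd x<\infty$, which means that $\E[W\log_+W]<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:rw}: Arbitrary step size}

Write $\xi_j:=x-S_j$. Let $\zeta$ be independent of the walk with $\P(\zeta\ge j)=m^j$, and put $\overline S:=\max_{j\le\zeta}S_j$. Then $w(x)=\P(\overline S>x)$.

Let $0\le a\le x$ and $\tau:=\tau_{x-a}$, the first time that $\xi_j<a$. Since $g(u)=m(1-H(u))u$, iterating \eqref{eq:u} gives
\begin{equation}\label{eq:FK}
u(x)=\E\Big[m^{\tau}\,\tilde u(\xi_\tau)\prod_{j=1}^{\tau-1}\big(1-H(u(\xi_j))\big)\Big],\qquad\text{where }\ \tilde u:=\frac{g(u)}m\le u .
\end{equation}
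Taking $a=0$ shows that $u\le w$. Define
\[
u_a(x):=\E[m^\tau\tilde u(\xi_\tau)],\qquad
\Delta_a(x):=\frac1{w(x)}\sum_{j\ge1}m^j\,\E\big[H(w(\xi_j))w(\xi_j);\,j<\tau\big].
\]
By the Markov property, $w(x)\Delta_a(x)=\E[m^\tau w(\xi_\tau)\sum_{1\le j<\tau}H(w(\xi_j))]$. Therefore
\begin{equation}\label{eq:Delta}
0\le u_a(x)-u(x)\le w(x)\Delta_a(x),\qquad u(x)\ge c\,w(x)e^{-\Delta_0(x)/c},
\end{equation}
where $c=(1-p_0)/m$. The last bound follows from $1-z\ge e^{-z/c}$ on $[0,H(1)]$ and Jensen's inequality under the probability measure $m^{\tau_x}\dd\P/w(x)$.

\begin{lemma}\label{lem:occ}
For $0\le a\le x$,
\[
\Delta_a(x)\le\frac{e}{1-m}\sum_{k\ge0:\ e^{-k-1}<w(a)}H(e^{-k})\min\Big\{1,\frac{e^{-k}}{w(x)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $J_k:=\{z\ge0:e^{-k-1}<w(z)\le e^{-k}\}$ and
\[
\Gamma_k(x):=\sum_{j\ge0}m^j\,\E[w(\xi_j);\,\xi_j\in J_k,\ j<\tau_x].
\]
Clearly $\Gamma_k\le e^{-k}/(1-m)$. Let $\iota$ be the first visit of $\xi$ to $J_k$. The strong Markov property gives
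\[
\Gamma_k(x)\le\frac{e^{-k}}{1-m}\E[m^\iota;\iota<\tau_x]\le\frac e{1-m}\E[m^\iota w(\xi_\iota);\iota<\tau_x]\le\frac e{1-m}w(x).
\]
Now sum over the sets $J_k$ that meet $[a,\infty)$.
\end{proof}

For $x\in\G$ with $x\ge0$, let $O_x$ be independent of $\overline S$, with law
\[
\P(O_x\in\dd z)=\E[m^{\tau_x};S_{\tau_x}-x\in\dd z]/w(x).
\]

\begin{lemma}\label{lem:over}
Assume \eqref{eq:ratio}. Then $O_x$ converges in law on $[0,\infty]$ to some $O$, and $\P(O+\overline S>t)=e^{-\theta t}$ for $t\in\G$, $t\ge0$. For all $a\ge0$ in $\G$, apart from countably many when $\G=\R$,
\begin{equation}\label{eq:ua}
u_a(x)/w(x)\to e^{\theta a}\,\E[\tilde u(a-O)].
\end{equation}
If moreover $\lim_{a\to\infty}\limsup_{x\to\infty}\Delta_a(x)=0$, then $u/w$ converges.
\end{lemma}

\begin{proof}
For $t\ge0$ the strong Markov property gives
\[
w(x+t)/w(x)=\E[w(t-O_x)]=\P(O_x+\overline S>t).
\]
So $O_x+\overline S$ converges in law on $[0,\infty]$. Dividing Laplace transforms by that of $\overline S$ shows that $O_x$ converges too.

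Next, $u_a(x)=w(x-a)\E[\tilde u(a-O_{x-a})]$, and $\tilde u$ is bounded and monotone. This gives \eqref{eq:ua}. When $\G=\R$ we exclude those $a$ for which $a-O$ has an atom at a jump of $u$. The last claim follows from \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rw}]
Lemma \ref{lem:occ} gives $\Delta_0(x)\le C+C\int_{w(x)}^1H(s)\,\dd s/s$, so (i) follows from \eqref{eq:Delta}. Under the $L\log L$ condition, the same lemma gives $\sup_x\Delta_a(x)\to0$ as $a\to\infty$. Then (ii) follows from Lemma \ref{lem:over} and (i).

We turn to (iii). Here \eqref{eq:ratio} holds with $\theta=\gamma$, and $\hat w\le1$. By regular variation, the finiteness of $\int_0^\infty H(e^{-cx})\hat w(x)\,\dd x$ does not depend on $c>0$. By \eqref{eq:H} it is equivalent to \eqref{eq:AI}. Part (i) gives $e^{-2\gamma x}\le u(x)\le w(x)\le e^{-\gamma x}$ for large $x$. Hence \eqref{eq:AI} is equivalent both to $\int_0^\infty H(w)\hat w<\infty$ and to $\int_0^\infty H(u)\hat w<\infty$.

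\textbf{Case 1: \eqref{eq:AI} holds.} We have $\sum_jm^j\P(S_j>t)\le w(t)/(1-m)$ for all $t$. Splitting according to $\xi_j\in[k,k+1)$ gives
\[
\Delta_a(x)\le C\sum_{k\ge\lfloor a\rfloor}H(w(k))\frac{\hat w(k)\,\hat w(x-k-1)}{\hat w(x)} .
\]
For $k\le x/2$ we have $\hat w(x-k-1)\le C\hat w(x)$, so these terms add up to at most $C\int_{a-2}^\infty H(w)\hat w$.

For $k>x/2$, Potter's bounds give $\hat w(k)\le C\hat w(x)(1+(k-x)_+)$. Recall also that $\hat w(t)=e^{\gamma t}$ for $t<0$. By Karamata's theorem (see \cite{BGT} for both tools), these terms add up to at most
\[
CH(w(x/2))\,x\hat w(x)\le C\int_{x/4}^{x/2}H(w)\hat w ,
\]
which tends to $0$. Lemma \ref{lem:over} shows that $u/w$ converges, and \eqref{eq:Delta} shows that the limit is positive.

\textbf{Case 2: \eqref{eq:AI} fails.} Let $\bar\kappa:=\limsup u/w$ and $v(x):=e^{\gamma x}u(x)$. We show that
\begin{equation}\label{eq:two}
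\bar\kappa\int_\R H(u)\hat w\le\int_\R H(u)v<\infty ,
\end{equation}
which forces $\bar\kappa=0$.

Put $F:=H(u)u$, a non-increasing function. Subtracting \eqref{eq:u} from $w(x)=m\E[w(x-X)]$ and iterating gives
\[
w(x)-u(x)\ge\E\Big[\sum_{j=1}^\zeta F(\xi_j)\ind_{\{j<\tau_x\}}\Big]\ge\E\big[F(x-\overline S);\,0<\overline S\le x\big].
\]
Divide by $w(x)$ and let $x\to\infty$. For any positive $t\in\G$, \eqref{eq:ratio} yields
\[
\sum_{k\ge1}F(kt)\big(e^{\gamma kt}-e^{\gamma(k-1)t}\big)\le1 .
\]
This proves the second inequality in \eqref{eq:two}.

Next, $u\le u_a$ and \eqref{eq:ua} give
\[
\E[u(a-O)]\ge\bar\kappa\,\P(\mathcal E>a),\qquad\text{where }\ \mathcal E:=O+\overline S .
\]
This extends to all $a\ge0$ in $\G$ by right-continuity, and it is trivial for $a<0$. Replace $a$ by $t-\overline S'$, with $\overline S'$ an independent copy of $\overline S$, and take expectations. We obtain $\E[u(t-\mathcal E)]\ge\bar\kappa\,\E[w(t-\mathcal E)]$ for $t\in\G$.

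The variable $\mathcal E$ is exponential with rate $\gamma$, or its geometric analogue in the lattice case. So the last inequality says that $\int_{-\infty}^tv\ge\bar\kappa\int_{-\infty}^t\hat w$ for all $t\in\G$. The function $H(u)$ is non-increasing, and is constant between lattice points in the lattice case. Integrating over its level sets gives the first inequality in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
By exponential tilting, $\hat w(x)$ is the mean of $e^{-\gamma\Theta_x}$, where $\Theta_x$ is the overshoot of the tilted walk. The renewal theorem for its ladder heights \cite[Chapters XI and XII]{Fel} shows that $\hat w$ has a limit, which is positive exactly when $\mu<\infty$. If $\mu=\infty$, use $u\le w$. If $\mu<\infty$, Theorem \ref{thm:rw}(iii) applies with index $0$, and \eqref{eq:AI} is the $L\log L$ condition.
\end{proof}

\section{Proof of Theorem \ref{thm:rv}: Regularly varying laws}

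\subsection{The three regimes}

We use the strong renewal theorem in the following form; see \cite{VT} and \cite{CaD}. Let $F$ be a non-arithmetic law on $(0,\infty)$ whose tail $\overline F$ is regularly varying of index $-\alpha\in(-1,0)$. If $F((x,x+1])=O(\overline F(x)/x)$, then the renewal measure of $(x,x+t]$ is asymptotic to $c_\alpha t/(x\overline F(x))$ for every $t>0$, where $c_\alpha>0$.

\begin{proof}[Proof of Theorem \ref{thm:rv}(i)]
Let $F_+(\dd y):=\E[m^{\tau_0};S_{\tau_0}\in\dd y]$. By dominated convergence,
\[
F_+((y,\infty))=\sum_{n\ge0}m^{n+1}\P(\tau_0>n,\ S_{n+1}>y)\sim c\,\P(X>y).
\]
So the ladder height law $F(\dd y):=e^{\gamma y}F_+(\dd y)$ of the tilted walk is non-arithmetic. It satisfies $\overline F(y)\sim cy^{-\alpha}L(y)$ and $F((y,y+1])=O(y^{-1-\alpha}L(y))$.

The law of $\overline S$ is a multiple of $\sum_{n\ge0}F_+^{*n}$. Hence
\[
\hat w(x)=c\int_{(x,\infty)}e^{-\gamma(y-x)}\sum_{n\ge0}F^{*n}(\dd y)\sim c'\,\frac{x^{\alpha-1}}{L(x)} .
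\]
Now apply Theorem \ref{thm:rw}(iii) and Karamata's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}(ii) and (iii)]
The case $b<\alpha\mu$ is contained in Corollary \ref{cor:explicit}(ii). In the remaining cases put $\vartheta(x):=h(x)$ for (ii), and $\vartheta(x):=(b-\alpha\mu)/x$ and $\beta:=1$ for (iii). Let $f(x):=e^{\gamma x}\P(X>x)$ and $v(x):=e^{\gamma x}u(x)$. We have to show that $v\sim c_*f/\vartheta$.

Since $(1-p_0)\P(X>x)\le u(x)\le e^{-\gamma x}$ and $h$ is regularly varying, $h_u:=H(u)$ satisfies $h_u\sim h$. For $x\ge0$, equation \eqref{eq:u} reads $v=\mathcal Kv+\mathcal Rv$, where
\[
\mathcal KF(x):=\int_{y\le x/2}\big((1-h_u)F\big)(x-y)\,\hat\nu(\dd y),\qquad
\mathcal RF(x):=\int_{y>x/2}\big((1-h_u)F\big)(x-y)\,\hat\nu(\dd y).
\]
The measures $\hat\nu(x+\dd t)/f(x)$ converge vaguely to $m\gamma\,\dd t$. Also $\hat\nu([y,y+1])\le Cf(x)$ for $y\ge x/2-1$ and large $x$. Thus there is a constant $C_1$ such that, for all large $x$ and all $F\ge0$,
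\begin{equation}\label{eq:R}
\mathcal RF(x)\le C_1f(x)\sum_{k\in\mathbb Z}\sup_{[k,k+1]}F .
\end{equation}

Put $p:=1+\alpha-\beta>1$. By \cite[Theorem 1.8.2]{BGT} there is a positive $C^1$ function $\Psi\sim f/\vartheta$ on $[1,\infty)$ with $x\Psi'(x)/\Psi(x)\to-p$. Let $\Psi_\epsilon(x):=x^{-\epsilon}\Psi(x)$. We claim that, for small $\epsilon>0$ and large $x$,
\begin{equation}\label{eq:K}
\mathcal K\Psi(x)=\Psi(x)-(1+o(1))f(x),\qquad\mathcal K\Psi_\epsilon(x)\le\Psi_\epsilon(x).
\end{equation}
Let $\epsilon\ge0$. By dominated convergence, the term containing $h_u$ in $\mathcal K\Psi_\epsilon$ is $-(1+o(1))h\Psi_\epsilon$. For $y\le x/2$ we have
\[
|\Psi_\epsilon(x-y)-\Psi_\epsilon(x)|\le C\Psi_\epsilon(x)\min\{1,|y|/x\}.
\]
In case (ii), $\hat\nu$ has a finite absolute moment of some order in $(\beta,1)$. So $\int_{y\le x/2}\Psi_\epsilon(x-y)\,\hat\nu(\dd y)$ equals $\Psi_\epsilon(x)(1+o(h(x)))$. In case (iii), dominated convergence shows that the same integral equals $\Psi_\epsilon(x)(1+(\alpha+\epsilon)\mu/x+o(1/x))$. In both cases \eqref{eq:K} follows.

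\textbf{Step 1: an upper bound.} Choose $a\ge1$ with $C_1\sum_{k\ge a-1}\sup_{[k,k+1]}\Psi\le1/4$. Then choose $a'\ge2a$ so that \eqref{eq:R} and $\mathcal K\Psi\le\Psi-\frac34f$ hold on $[a',\infty)$. Put
\[
B:=v\ind_{(-\infty,a)}+A\Psi\ind_{[a,\infty)} .
\]
If $A$ is large, then $B\ge v$ on $(-\infty,a')$. On $[a',\infty)$ we also have $\mathcal RB\le\frac12Af$, and hence $\mathcal KB+\mathcal RB\le B$. Lemma \ref{lem:max}(i), applied to $(v-B)_+$, gives $v\le B$.

In particular $\sum_k\sup_{[k,k+1]}v<\infty$. Vague convergence and \eqref{eq:R} now give
\[
\frac{\mathcal Rv(x)}{f(x)}\to m\gamma\int_\R(1-h_u)v=c_*<\infty .
\]

\textbf{Step 2: the constant.} By \eqref{eq:K}, the difference $Z:=v-c_*\Psi$ satisfies $Z=\mathcal KZ+o(f)$. Fix $\delta>0$. For large $a$ and any $A>0$, the function $B:=\delta\Psi+A\Psi_\epsilon$ satisfies
\[
|Z|\le\mathcal K|Z|+\tfrac\delta2f\qquad\text{and}\qquad B\ge\mathcal KB+\tfrac\delta2f\qquad\text{on }[a,\infty).
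\]
Choose $A$ so that $|Z|\le B$ on $[a/2,a)$. For $x\ge a$ the operator $\mathcal K$ only uses arguments in $[a/2,\infty)$. So Lemma \ref{lem:max}(i) applies to $(|Z|-B)_+\ind_{[a,\infty)}$, and it gives $\limsup|Z|/\Psi\le\delta$. Therefore $v\sim c_*\Psi$.
\end{proof}

\subsection{An irregular example}\label{sec:example}

We now give the example announced in Remark \ref{rem:limits}. Take an offspring law with $\sum_{k>n}kp_k\sim B(\log n)^{-1/2}$. Let $y_1=1$, $y_2=2$ and $y_{k+1}=y_k^4$ for $k\ge2$. Let $q_k$ be proportional to $y_k^{-3}$, with $\sum q_k=1$. Choose $\gamma>0$ with $\sum q_ke^{-\gamma y_k}=m$, and put
\[
\P(X=y_k):=q_ke^{-\gamma y_k}/m .
\]
Then \eqref{C} holds and $\E[X^2e^{\gamma X}]<\infty$.

Fix $j\ge1$, and let $n:=y_k-j$ with $k$ large. The first step alone gives $u(n)\ge(1-p_0)\P(X\ge y_k)$.

For an upper bound we use \eqref{eq:FK} with $a=0$. Paths with a step of size at least $y_k$ contribute at most $\frac m{1-m}\P(X\ge y_k)$. On every other path $\tau_n\ge n/y_{k-1}$. All steps are at least $1$, so $u(\xi_i)\ge u(y_k)\ge(1-p_0)^{y_k+1}$, and hence $H(u(\xi_i))\ge cy_k^{-1/2}$. These paths therefore contribute at most
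\[
w(n)\exp\{-cy_k^{1/4}\}\le\exp\{-\gamma n-cy_k^{1/4}\}=o\big(\P(X\ge y_k)\big).
\]
Consequently, for every $j\ge1$,
\[
\limsup_{k\to\infty}\frac{u(y_k-j)}{u(y_k-1)}\le\frac{m}{(1-m)(1-p_0)} .
\]
If $u(n+1)/u(n)$ tended to $e^{-\gamma}$, the left side would equal $e^{\gamma(j-1)}$, which is impossible for large $j$.

\end{document}
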